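\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
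\DeclareMathOperator{\capa}{Cap}

\title{Maximum effective dimension and information gain:\\ a characterisation for every kernel and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the maximum effective dimension and information gain of every bounded kernel are determined, up to absolute constants, by the Kolmogorov widths of its feature set. This holds on any domain, for all sample sizes and regularisation levels, and turns the upper bound of Janz, Akhavan and Tsybakov into a characterisation. For stationary kernels, we show that Mercer eigenvalues determine both quantities without any condition on the eigenfunctions, and we find the exact leading constants under algebraic, stretched-exponential, exponential and super-exponential spectral decay.
\end{abstract}

\section{Introduction}

Consider a positive semidefinite kernel $k$ on a set $\cX$. A design $X_n=(x_1,\dots,x_n)\in\cX^n$ has Gram matrix $G(X_n):=[k(x_i,x_j)]_{i,j=1}^n$. Put
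\[
 f_D(t):=\frac t{1+t},\qquad f_\Gamma(t):=\log(1+t).
\]
At regularisation level $\rho>0$, the design has effective dimension $\tr f_D(G(X_n)/\rho)$ \cite{zhang} and information gain $\tr f_\Gamma(G(X_n)/\rho)=\log\det(I+G(X_n)/\rho)$ \cite{seeger,srinivas}. This paper concerns their worst-case values,
\[
 D_n(\rho):=\sup_{X_n\in\cX^n}\tr f_D\bigl(G(X_n)/\rho\bigr),\qquad
 \Gamma_n(\rho):=\sup_{X_n\in\cX^n}\tr f_\Gamma\bigl(G(X_n)/\rho\bigr).
\]
Janz, Akhavan and Tsybakov \cite{jat} bound both quantities from above through low-rank majorants of $k$. They prove lower bounds of the same order for three classes of stationary kernels, in the range $1\le\rho\le n$ and with unspecified constants depending on the kernel. We go further in three ways.
\begin{enumerate}
\item We prove a converse to their general upper bound. With the best majorant, it is attained up to an absolute constant by \emph{every} bounded kernel on \emph{every} set, for all $n$ and $\rho$ (Theorem~\ref{thm:main}). When $n$ is large compared with the effective dimension, we also find the best constant in the effective-dimension bound (Theorem~\ref{thm:best}).
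\item For every continuous stationary kernel on a cube, we express both quantities through the Mercer eigenvalues alone (Theorem~\ref{thm:mercer}). For every radially nonincreasing spectral density, we express them through one explicit integral of that density (Theorem~\ref{thm:radial}). The constants depend only on the dimension.
\item We replace the rates of \cite{jat} by asymptotic equalities (Theorems~\ref{thm:szego} and~\ref{thm:exp}). These include the leading constants for the Mat\'ern and squared exponential kernels.
\end{enumerate}
The second item removes, for all stationary kernels, the assumption of uniformly bounded eigenfunctions used by Vakili, Khezeli and Picheny \cite{vakili}. Section~\ref{sec:related} compares the results with earlier work and gives the origin of the methods.

Effective dimension governs the risk of kernel ridge regression and the rank needed to approximate a Gram matrix \cite{zhang,bach}. Information gain governs regret in kernel bandits, from above \cite{srinivas} and, by recent work of Ma and Scarlett \cite{ma}, also from below. Two-sided estimates for general kernels therefore apply to both sides of that problem.

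\paragraph{Notation}
Kernels are real-valued, with $0<\sup_xk(x,x)<\infty$. The native space of $k$ is $\cH_k$, and $k_x:=k(x,\cdot)$. Throughout, $a:=n/\rho$. We write $\N:=\{0,1,\dots\}$, $u\wedge v:=\min\{u,v\}$, $u\sim v$ if $u/v\to1$, and $u\asymp v$ if $u/v$ lies between positive constants. The volume of $\cX\subset\R^d$ is $|\cX|$, and that of the Euclidean unit ball is $\omega_d$. We use $\hat g(\xi):=\int g(x)e^{-2\pi i\xi\cdot x}\dif x$. A stationary kernel with spectral density $s$ is $k(x-y)=\int e^{2\pi i\xi\cdot(x-y)}s(\xi)\dif\xi$, and its squared native norm on $\R^d$ is $\int|\hat g|^2/s$.

The letter $f$ stands for either $f_D$ or $f_\Gamma$. On positive trace-class operators, $A\mapsto\tr f(A)$ is monotone, concave, continuous in trace norm, and subadditive by Rotfel'd's inequality \cite{bhatia}. Jensen's inequality gives
\begin{equation}\label{eq:peierls}
 \tr f(A)\le\sum_if(\ip{e_i}{Ae_i})\qquad\text{for every orthonormal basis }(e_i).
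\end{equation}
For a finite measure $\mu$, set $T_\mu:=\int k_x\otimes k_x\,\mu(\mathrm dx)$ and $F(\mu):=\tr f(T_\mu)$. Here $\mu$ has finite support, or compact support if $k$ is continuous. The nonzero eigenvalues of $T_\mu$ are the Mercer eigenvalues of $k$ under $\mu$. If $\mu$ is the empirical measure of $X_n$, then $F(a\mu)=\tr f(G(X_n)/\rho)$.

\section{Main results}

The squared Kolmogorov widths of the feature set $\{k_x:x\in\cX\}$ are
\[
 w_m:=\inf_{V\subset\cH_k,\ \dim V\le m}\ \sup_{x\in\cX}\dist(k_x,V)^2,\qquad m\in\N.
\]
They can be computed from any feature map, because projecting $V$ onto the closed span of the features increases no distance. Define
\[
 \Phi(a):=\min_{m\in\N}\{m+aw_m\},\qquad
 \Phi_n(a):=n\wedge\Phi(a),\qquad
 \Psi_n(a):=\int_0^a\Phi_n(b)\frac{\mathrm db}b.
\]
The function $\Phi_n$ is nondecreasing and concave, with $0<\Phi_n(b)\le w_0b$ for $b>0$. Hence $\Phi_n(a)\le\Psi_n(a)<\infty$.

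\begin{theorem}\label{thm:main}
For every bounded kernel on any set, every $n\ge1$ and every $\rho>0$,
\begin{equation}\label{eq:main}
 \tfrac15\Phi_n(a)\le D_n(\rho)\le\Phi_n(a)
 \quad\text{and}\quad
 \tfrac1{18}\Psi_n(a)\le\Gamma_n(\rho)\le\Psi_n(a).
\end{equation}
Moreover, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:fine}
 D_n(\rho)\ge(1-3\delta)\Phi_n(\delta^2a)
 \quad\text{and}\quad
 \Gamma_n(\rho)\ge\Psi_n(a)-\Phi_n(a)\log\frac{30\Psi_n(a)}{\Phi_n(a)}.
\end{equation}
\end{theorem}

The upper bounds are those of \cite{jat}, written in terms of widths and capped at $n$. The lower bounds come from repeating a small set of points of nearly maximal volume.

\begin{lemma}\label{lem:volume}
Let $m\ge1$.
\begin{enumerate}
\item If $w_{m-1}>0$ and $\eta\in(0,1)$, there is $Z\in\cX^m$ such that $H:=G(Z)$ is invertible and $(H^{-1})_{ii}\le1/(\eta w_{m-1})$ for all $i$.
\item For every $t>0$, $\ \sup_{Z\in\cX^m}\det(I+tG(Z))\ge\prod_{j=0}^{m-1}(1+tw_j)$.
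\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_j:=\sup_{Z\in\cX^j}\det G(Z)<\infty$ and $\Delta_0:=1$. Appending a vector multiplies a Gram determinant by its squared distance from the span of the earlier vectors. Thus $\Delta_j\ge w_{j-1}\Delta_{j-1}$. Choose $Z$ with $\det H\ge\eta\Delta_m>0$. By Cramer's rule, $(H^{-1})_{ii}\le\Delta_{m-1}/\det H$, which proves the first claim.

The matrix $I+tG(Z)$ is the Gram matrix of the vectors $(\sqrt t\,k_{z_i},e_i)\in\cH_k\oplus\R^m$. The squared distance of the last vector from the span of the others is at least $1+t\dist(k_{z_m},\operatorname{span}\{k_{z_i}:i<m\})^2$. Maximising over $z_m$ and using induction proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} Let $\Pi$ be the orthogonal projection onto a subspace $V$ with $\dim V\le m$, and let $\mu$ be a probability measure. Since $f_D(t)\le1\wedge t$,
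\[
 \tr f_D(aT_\mu)\le\tr\Pi+a\tr\bigl((I-\Pi)T_\mu\bigr)\le m+a\sup_x\dist(k_x,V)^2.
\]
Therefore
\begin{equation}\label{eq:upper}
 \tr f_D(aT_\mu)\le\Phi(a)\qquad\text{for every probability measure }\mu\text{ on }\cX.
\end{equation}
Together with $D_n(\rho)\le n$, this bounds $D_n$. The identity $f_\Gamma(a\lambda)=\int_0^af_D(b\lambda)\dif b/b$ then bounds $\Gamma_n$.

\emph{Lower bounds on $D_n$.} Let $1\le m\le n$ with $w_{m-1}>0$, and take $Z$ from Lemma~\ref{lem:volume}(1). Repeat $z_i$ exactly $n_i$ times, where $n_i\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}$ and $\sum_in_i=n$. The $n_i$ differ by at most a factor of two, so Kantorovich's inequality gives $\sum_i1/n_i\le9m^2/(8n)$. The nonzero eigenvalues $\lambda_1,\dots,\lambda_m$ of the resulting Gram matrix are those of $\diag(n_i)^{1/2}H\diag(n_i)^{1/2}$. Hence
\[
 \sum_{j=1}^m\frac1{\lambda_j}=\sum_{i=1}^m\frac{(H^{-1})_{ii}}{n_i}\le\frac{9m^2}{8n\eta w_{m-1}}.
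\]
By Cauchy--Schwarz, $\sum_j(1+\rho/\lambda_j)^{-1}\ge m^2/(m+\rho\sum_j1/\lambda_j)$. Letting $\eta\to1$ gives
\[
 D_n(\rho)\ge\Bigl(\frac1m+\frac9{8aw_{m-1}}\Bigr)^{-1}.
\]
For $b>0$, choose $m:=\lceil(1-\delta)\Phi_n(b)\rceil\in[1,n]$. The definition of $\Phi$ gives $bw_{m-1}\ge\Phi(b)-(m-1)>\delta\Phi_n(b)$, and so
\[
 D_n(\rho)\ge\Bigl(\frac1{1-\delta}+\frac{9b}{8\delta a}\Bigr)^{-1}\Phi_n(b).
\]
With $b=a$ and $\delta=1/2$, the factor is $4/17>1/5$. With $b=\delta^2a$, it is at least $1-3\delta$.

\emph{Lower bounds on $\Gamma_n$.} Write $N:=\Phi_n(a)$, $\Psi:=\Psi_n(a)$ and $\Gamma:=\Gamma_n(\rho)$. Since $f_\Gamma\ge f_D$, we have $\Gamma\ge N/5$. This proves both bounds if $\Psi=N$. If $N<1$, then $\Phi(b)=w_0b$ on $[0,a]$ and $\Psi=N$. We may therefore assume that $\Psi>N\ge1$.

Put $m:=\lceil N\rceil\le n$ and $q:=\lfloor n/m\rfloor\ge n/(4N)$. Repeat each of $m$ points $q$ times and complete the design arbitrarily; additional points do not decrease the information gain. Lemma~\ref{lem:volume}(2) with $t=q/\rho$ gives
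\begin{equation}\label{eq:greedy}
 \Gamma\ge\sum_{j=0}^{m-1}\log\Bigl(1+\frac{aw_j}{4N}\Bigr).
\end{equation}
Fix $\theta\in(0,1)$. For $0<t<N$, let $j:=\lfloor\theta t\rfloor<m$. If $\Phi(b)>t$, then $bw_j>(1-\theta)t$. This holds in particular at $b=a$, so
\[
 \int_0^a\one\{\Phi(b)>t\}\frac{\mathrm db}b
 \le\log\frac{aw_j}{(1-\theta)t}
 \le\log\Bigl(1+\frac{aw_j}{4N}\Bigr)+\log\frac{4N}{(1-\theta)t}.
\]
The integral of the left side over $t\in(0,N)$ is $\Psi$. Each value of $j$ occurs on an interval of length at most $1/\theta$, so \eqref{eq:greedy} yields
\[
 \Psi\le\frac\Gamma\theta+N\log\frac{4e}{1-\theta}.
\]
Taking $\theta=1/2$ gives $\Psi\le(2+5\log(8e))\Gamma\le18\Gamma$. Taking $\theta=1-N/\Psi$ gives $\Gamma\ge\Psi-N\log(4e^2\Psi/N)$, and $4e^2<30$.
\end{proof}

\begin{remark}[Widths and majorants]\label{rem:majorant}
The main theorem of \cite{jat} assumes kernels $K,R$ such that $K+R-k$ is positive semidefinite, $K$ has rank at most $m$, and $R(x,x)\le\epsilon^2$. This implies $w_m\le\epsilon^2$. Indeed, $K_x\oplus R_x\mapsto k_x$ extends to a contraction $\cH_K\oplus\cH_R\to\cH_k$, and we may take $V$ to be the image of $\cH_K\oplus0$. Conversely, projections onto $V$ and $V^\perp$ give such a pair whenever $\epsilon^2>w_m$. Thus $\Phi$ is the best bound available from majorants, and Theorem~\ref{thm:main} shows that this method never loses more than an absolute factor once capped at $n$. The same contraction shows that $w_m$ and $\Phi$ are monotone in the kernel.
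\end{remark}

For very smooth kernels, the loss disappears asymptotically.

\begin{corollary}\label{cor:slow}
Suppose that $\Phi(ca)\sim\Phi(a)$ as $a\to\infty$, for every $c>0$. Then $D_n(\rho)\sim\Phi_n(a)$ and $\Gamma_n(\rho)\sim\Psi_n(a)$ as $a\to\infty$, uniformly in $n$.
\end{corollary}

\begin{proof}
For $c\in(0,1)$, we have $\Phi_n(ca)/\Phi_n(a)\ge\Phi(ca)/\Phi(a)\to1$ and $\Psi_n(a)\ge\Phi_n(ca)\log(1/c)$. Hence $\Psi_n(a)/\Phi_n(a)\to\infty$ uniformly in $n$. Now apply \eqref{eq:fine}.
\end{proof}

For general kernels some loss is unavoidable. We determine it for $D_n$ when $n$ is large compared with $\Phi(a)$. Set
\[
 c_\star:=\min_{0<\beta\le1}\bigl\{(1-2\beta)^2-2\beta^2\log\beta\bigr\}\approx0.3316.
\]

\begin{theorem}\label{thm:best}
For every continuous kernel on a compact metric space, every $n\ge1$ and every $\rho>0$,
\[
 \Bigl(c_\star-9\sqrt{\Phi(a)/n}\Bigr)\Phi(a)\le D_n(\rho)\le\Phi(a).
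\]
The statement is false with any larger number in place of $c_\star$.
\end{theorem}

The proof is in Appendix~\ref{app:measures}. For these kernels $w_m\to0$ and hence $\Phi(a)=o(a)$, so the square root vanishes as $n\to\infty$ at fixed $\rho$.

\begin{table}[tb]
\centering\small
\caption{Asymptotic equivalents as $a=n/\rho\to\infty$ with $\rho$ bounded below, on a compact set $\cX\subset\R^d$ with nonempty interior. Here $L:=\log a$. The last three rows concern densities that decay like $e^{-\tau\norm\xi^\gamma}$ in the sense of \eqref{eq:class}, and $\capa_\tau$ is defined in \eqref{eq:cap}.}\label{tab:exact}
\medskip
\begin{tabular}{@{}lcc@{}}
\toprule
Spectral regime & $D_n(\rho)$ & $\Gamma_n(\rho)/D_n(\rho)$\\
\midrule
$s(\xi)\sim c\norm\xi^{-r}$, \ $p:=d/r<1$ & $\dfrac{\pi p\,\omega_d}{\sin\pi p}\,|\cX|^{1-p}(ca)^p$ & $\dfrac1p$\\ \addlinespace
Stretched-exponential, $\gamma<1$ & $\omega_d|\cX|\,(L/\tau)^{d/\gamma}$ & $\dfrac{\gamma L}{d+\gamma}$\\ \addlinespace
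Exponential, $\gamma=1$ & $\dfrac{\capa_\tau(\cX)}{d!}\Bigl(\dfrac L{4\pi}\Bigr)^d$ & $\dfrac L{d+1}$\\ \addlinespace
Super-exponential, $\gamma>1$ & $\dfrac1{d!}\Bigl(\dfrac{\gamma}{2(\gamma-1)}\,\dfrac L{\log L}\Bigr)^d$ & $\dfrac L{d+1}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:exact} lists the exact constants for stationary kernels. The domain enters through its volume when the spectral decay is slower than exponential, through a capacity when it is exponential, and not at all in the super-exponential row.

\begin{remark}[Standard kernels]
The first row covers the Mat\'ern-$\nu$ kernel, with $r=2\nu+d$. For example, $k(x)=e^{-|x|}$ on $[0,1]$ has $\Gamma_n(1)\sim\sqrt{2n}$. The third row covers the rational quadratic kernel $(1+\norm x^2/\ell^2)^{-\alpha}$ with $\alpha>d/2$, where $\tau=2\pi\ell$. For the squared exponential kernel with any fixed lengthscale, the last row gives
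\[
 \Gamma_n(1)\sim\frac{(\log n)^{d+1}}{(d+1)!\,(\log\log n)^d}.
\]
\end{remark}

Sections~\ref{sec:mercer} and~\ref{sec:radial} give non-asymptotic formulas for stationary kernels. Section~\ref{sec:exact} derives Table~\ref{tab:exact} and treats small $\rho$.

\section{Mercer bounds from translation averaging}\label{sec:mercer}

For a stationary kernel, averaging a design over translations cannot decrease $F$, and it produces a measure with a bounded density. This observation takes the place of any bound on eigenfunctions.

\begin{theorem}\label{thm:mercer}
Let $k$ be a continuous stationary kernel on $\R^d$, and let $\cX$ be compact with nonempty interior. Suppose that $J$ translates of $\cX$ cover $\cX+\cX$; for a cube, $J=2^d$. Let $(\lambda_j)$ be the Mercer eigenvalues under the uniform probability measure on $\cX$, and put $\cN(b):=\sum_jb\lambda_j/(1+b\lambda_j)$. Then, for all $n\ge1$ and $\rho>0$,
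\[
 \frac15\le\frac{D_n(\rho)}{n\wedge\cN(a)}\le J
 \quad\text{and}\quad
 \frac1{18}\le\frac{\Gamma_n(\rho)}{\int_0^a(n\wedge\cN(b))\dif b/b}\le J.
\]
In particular, $\Gamma_n(\rho)\le J\sum_j\log(1+a\lambda_j)$ always, and $\Gamma_n(\rho)\ge\frac1{18}\sum_j\log(1+a\lambda_j)$ if $\rho\ge k(0)$.
\end{theorem}

\begin{proof}
Work in the native space on $\R^d$, where translations are unitary. Then $F$ is translation invariant. If $\mu$ and $\nu$ are compactly supported probability measures, $\mu*\nu$ is an average of translates of $\mu$, and concavity gives
\begin{equation}\label{eq:average}
 F(a\mu)\le F(a\,\mu*\nu).
\end{equation}
Let $\mu$ be supported on $\cX$ and let $\nu$ be uniform on $\cX$. Then $\mu*\nu$ is supported on $\cX+\cX$ and has density at most $1/|\cX|$. It is therefore dominated by a sum of $J$ translates of $\nu$. Monotonicity and subadditivity give $F(a\mu)\le JF(a\nu)$, and hence $D_n(\rho)\le n\wedge J\cN(a)$. Integrating over the scale bounds $\Gamma_n$.

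The lower bounds follow from Theorem~\ref{thm:main}, because $\cN\le\Phi$ by \eqref{eq:upper}. Finally, $\int_0^a\cN(b)\dif b/b=\sum_j\log(1+a\lambda_j)$, and $\cN(a)\le ak(0)\le n$ if $\rho\ge k(0)$.
\end{proof}

\section{Explicit rates from radial spectral densities}\label{sec:radial}

We next estimate the widths directly from the spectral density. Let $q_N:=\binom{N+d}d$ be the dimension of the space of polynomials of total degree at most $N$.

\begin{lemma}\label{lem:poly}
Let $k$ be stationary with spectral density $s$, and let $N\ge1$ be an integer.
\begin{enumerate}
\item If $\cX$ lies in a ball of radius $r$ and $m\ge q_{N-1}$, then
\[
 w_m\le\int\Bigl(1\wedge\frac{2\pi er\norm\xi}N\Bigr)^{2N}s(\xi)\dif\xi.
\]
\item If $\cX\supset[0,1/2]^d$, $m<q_N$, and $s\ge\sigma>0$ on $[-R,R]^d$ for some $0<R\le N$, then
\[
 w_m\ge3^{-d}\sigma\,(1\wedge R)^d\Bigl(\frac R{6N}\Bigr)^{2N}.
\]
\end{enumerate}
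\end{lemma}

\begin{proof}
For the first claim, centre the ball at zero. Use the features $\xi\mapsto e^{2\pi i\xi\cdot x}$ in $L^2(s;\bC)$, viewed as a real Hilbert space. Where $2\pi er\norm\xi\le N$, approximate the feature by its Taylor polynomial of degree $N-1$ in $x$. The error is at most $(2\pi r\norm\xi)^N/N!\le(2\pi er\norm\xi/N)^N$. Elsewhere, approximate it by zero. All approximants lie in the real span of $q_{N-1}$ coefficient functions.

For the second claim, put $u:=1\wedge R$, $\delta:=R/N$ and $\sinc t:=\sin(\pi t)/(\pi t)$. For a real polynomial $P$ of total degree at most $N$, define
\[
 g_P(x):=P\bigl(\sin(\pi\delta x_1),\dots,\sin(\pi\delta x_d)\bigr)\prod_{j=1}^d\sinc(ux_j).
\]
The Fourier transform of $g_P$ is supported in $[-R,R]^d$. In the native space on $\R^d$, therefore,
\[
 \norm{g_P}_{\cH_k}^2\le\sigma^{-1}\norm{g_P}_{L^2}^2\le\sigma^{-1}u^{-d}\sup_{[-1,1]^d}P^2.
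\]
As $x$ ranges over $[0,1/2]^d$, the vector of sines covers $[0,\delta]^d$, and each sinc factor is at least $2/\pi>3^{-1/2}$. Chebyshev's inequality states that a univariate polynomial of degree at most $N$, bounded by one on $[-1,1]$, is bounded by $(2|t|)^N$ for $|t|\ge1$. Applying it on lines through the centre of $[0,\delta]^d$ gives $\sup_{[-1,1]^d}|P|\le(6/\delta)^N\sup_{[0,\delta]^d}|P|$. Hence
\[
 \sup_\cX g_P^2\ge3^{-d}\sigma u^d(\delta/6)^{2N}\norm{g_P}_{\cH_k}^2.
\]
The functions $g_P$ form a space of dimension $q_N>m$. If $\dim V\le m$, some nonzero $g_P$ is orthogonal to $V$, and then $|g_P(x)|\le\norm{g_P}_{\cH_k}\dist(k_x,V)$ for all $x$.
\end{proof}

These bounds give one formula for all monotone radial densities, with no assumption on the rate or regularity of their decay. It is uniform in parameters such as the lengthscale and the Mat\'ern smoothness.

\begin{theorem}\label{thm:radial}
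Let $\cX=[0,1]^d$, and let $s(\xi)$ be a nonincreasing function of $\norm\xi$. Set $E(0):=k(0)$ and
\[
 E(M):=\int\Bigl(1\wedge\frac{\norm\xi}M\Bigr)^{2M}s(\xi)\dif\xi\quad(M\ge1),
 \qquad \Theta(b):=\min_{M\in\N}\{M^d+bE(M)\}.
\]
Then, for all $n\ge1$ and $\rho>0$, with constants depending only on $d$,
\[
 D_n(\rho)\asymp n\wedge\Theta(a)
 \quad\text{and}\quad
 \Gamma_n(\rho)\asymp\int_0^a\bigl(n\wedge\Theta(b)\bigr)\frac{\mathrm db}b.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\Phi\asymp\Theta$. The terms $m=0$ and $M=0$ agree. For $M\ge1$, apply Lemma~\ref{lem:poly}(1) with $r=\sqrt d/2$ and $N=\lceil\pi e\sqrt d\,\rceil M$. Since $q_{N-1}\le N^d$, this gives $w_{N^d}\le E(M)$. Hence $\Phi\le C_d\Theta$.

Conversely, let $m\ge1$, $N:=\lceil(d!\,m)^{1/d}\rceil$ and $M:=8dN$. Then $M^d\le C_dm$, so it is enough to prove $E(M)\le2w_m$. Note that $m<q_N$ and $m\le\omega_dN^d$.

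Let $(\lambda_j,\phi_j)$ be the Mercer eigenpairs on $\cX$ in decreasing order, and extend each $\phi_j$ by zero. Averaging $\dist(k_x,V)^2$ over $\cX$ and using Ky Fan's principle gives
\[
 w_m\ge\sum_{j>m}\lambda_j=\int\Bigl(1-\sum_{j\le m}|\hat\phi_j|^2\Bigr)s\ge\int_{\norm\xi>N}s.
\]
The last step uses the monotonicity of $s$: the function $\sum_{j\le m}|\hat\phi_j|^2$ is at most one by Bessel's inequality, and its integral is $m\le\omega_dN^d$.

For $0<t:=\norm\xi\le N$ with $s(\xi)>0$, apply Lemma~\ref{lem:poly}(2) with $R=t/\sqrt d$ and $\sigma=s(\xi)$. Since both $1\wedge R$ and $R/(6N)$ are at least $t/M$,
\[
 (t/M)^{2M}s(\xi)\le3^d(t/M)^{2M-2N-d}w_m\le3^d8^{-dN}w_m.
\]
The ball $\norm\xi\le N$ thus contributes at most $(6N8^{-N})^dw_m\le w_m$ to $E(M)$.
\end{proof}

\section{Exact constants for stationary kernels}\label{sec:exact}

When the spectral density decays more slowly than every exponential, the worst case over designs is given by a Szeg\H o integral. Define
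\[
 W_D(a):=|\cX|\int f_D\Bigl(\frac{as(\xi)}{|\cX|}\Bigr)\dif\xi,\qquad
 W_\Gamma(a):=|\cX|\int f_\Gamma\Bigl(\frac{as(\xi)}{|\cX|}\Bigr)\dif\xi.
\]

\begin{theorem}\label{thm:szego}
Let $\cX\subset\R^d$ be compact with $|\cX|>0$. Suppose that $s(\xi)\sim\sigma(\norm\xi)$ as $\norm\xi\to\infty$, where $\sigma$ is positive and nonincreasing, and $\log\sigma(t)=o(t)$. Then
\[
 D_n(\rho)\sim W_D(a)\quad\text{and}\quad\Gamma_n(\rho)\sim W_\Gamma(a)
\]
whenever $a\to\infty$ and $W_D(a)/n\to0$. The second condition is automatic if $\rho$ is bounded below.
\end{theorem}

\begin{proof}[Proof sketch]
The uniform measure attains at least the Szeg\H o integral, by Jensen's inequality. In the other direction, \eqref{eq:average} and subadditivity reduce any design to the uniform measure on a small cube, which we bound in a windowed Fourier basis. A rounding lemma passes from measures to $n$-point designs. The complete argument is in Appendix~\ref{app:szego}.
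\end{proof}

\begin{corollary}\label{cor:algebraic}
Let $\cX$ be compact with $|\cX|>0$, let $s(\xi)\sim c\norm\xi^{-r}$ with $c>0$ and $r>d$, and put $p:=d/r$. Let $a\to\infty$. If $a^p/n\to0$, then
\[
 \Gamma_n(\rho)\sim\frac{\pi\omega_d}{\sin\pi p}|\cX|^{1-p}(ca)^p
 \quad\text{and}\quad D_n(\rho)\sim p\,\Gamma_n(\rho).
\]
If $a^p/n\to\infty$, then $D_n(\rho)\sim n$ and $\Gamma_n(\rho)\sim n\log(a/n^{1/p})$.
\end{corollary}

\begin{proof}
By Jensen's inequality, a bounded set of frequencies contributes $O(\log a)$ to $W_D$ and $W_\Gamma$. We may therefore replace $s$ by $c\norm\xi^{-r}$. The first claim follows from polar coordinates and
\[
 \int_0^\infty f_D(u^{-1/p})\dif u=p\int_0^\infty f_\Gamma(u^{-1/p})\dif u=\frac{\pi p}{\sin\pi p}.
\]
Combining the first claim with \eqref{eq:main} gives $\Phi(b)\asymp b\wedge b^p$. If $a^p/n\to\infty$, then $\Psi_n(a)=n\log(a/n^{1/p})+O(n)$, and eventually $\Phi_n(\delta^2a)=n$ for each fixed $\delta$. Now apply \eqref{eq:fine}.
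\end{proof}

For the remaining regimes, fix $\gamma,\tau>0$. We assume that for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:class}
 C_\epsilon^{-1}e^{-(\tau+\epsilon)\norm\xi^\gamma}\le s(\xi)\le C_\epsilon e^{-(\tau-\epsilon)\norm\xi^\gamma},\qquad\xi\in\R^d.
\end{equation}
This includes the classes $s(\xi)\asymp e^{-\tau\norm\xi^\gamma}$ of \cite{jat}.

At $\gamma=1$, native functions extend holomorphically to the tube $\norm{\operatorname{Im}z}<\tau/(4\pi)$, and the constant is the capacity of $\cX$ in that tube. For a compact subset $K$ of a domain $\Omega\subset\bC^d$, the Bedford--Taylor capacity is
\[
 C(K,\Omega):=\sup\Bigl\{\int_K(2i\partial\bar\partial u)^d:\ u\text{ plurisubharmonic on }\Omega,\ -1<u<0\Bigr\}.
\]
It decreases as $\Omega$ grows, so we may define
\begin{equation}\label{eq:cap}
 \capa_\tau(\cX):=\lim_{j\to\infty}C(\cX,\Omega_j),\qquad
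 \Omega_j:=\Bigl\{z:\norm{\operatorname{Re}z}<j,\ \norm{\operatorname{Im}z}<\Bigl(1-\frac1j\Bigr)\frac\tau{4\pi}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:exp}
Let $\cX\subset\R^d$ be compact with nonempty interior, and assume \eqref{eq:class}. With $L:=\log a$, set
\[
 \varphi(a):=\begin{cases}
 \omega_d|\cX|\,(L/\tau)^{d/\gamma},&\gamma<1,\\[4pt]
 \dfrac{\capa_\tau(\cX)}{d!}\Bigl(\dfrac L{4\pi}\Bigr)^d,&\gamma=1,\\[10pt]
 \dfrac1{d!}\Bigl(\dfrac\gamma{2(\gamma-1)}\,\dfrac L{\log L}\Bigr)^d,&\gamma>1.
 \end{cases}
\]
Then $0<\capa_\tau(\cX)<\infty$ and, as $a\to\infty$, uniformly in $n\ge1$,
\[
 D_n(\rho)\sim n\wedge\varphi(a)
 \quad\text{and}\quad
 \Gamma_n(\rho)\sim\int_{e^e}^a\bigl(n\wedge\varphi(b)\bigr)\frac{\mathrm db}b.
\]
\end{theorem}

\begin{proof}[Proof sketch]
By Corollary~\ref{cor:slow}, we need $\Phi\sim\varphi$. This follows from Theorem~\ref{thm:szego} if $\gamma<1$, and from Lemma~\ref{lem:poly} if $\gamma>1$. If $\gamma=1$, a Gaussian window transfers the known width asymptotics for bounded holomorphic functions on $\Omega_j$ to the native space. The complete argument is in Appendix~\ref{app:exp}.
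\end{proof}

When $n\ge\varphi(a)$, evaluating the integral gives the last three rows of Table~\ref{tab:exact}.

\begin{remark}[What is not determined]
For algebraic decay in the window $n\asymp a^{d/r}$, Theorem~\ref{thm:main} shows that both quantities have order $n$, but we do not find their constants. We also do not claim that $1/5$, $1/18$ or the factor $J$ in Theorem~\ref{thm:mercer} is optimal.
\end{remark}

\section{Related work}\label{sec:related}

The closest work is \cite{jat}. It proves the upper bounds in \eqref{eq:main} in majorant form and derives information-gain bounds by integrating over the scale. Its rates are those used in the subsequent bandit lower bounds of \cite{ma}. Earlier upper bounds for particular kernels are due to Srinivas et al.\ \cite{srinivas} and Iwazaki; see \cite{iwazaki} and the account in \cite{jat}. Table~\ref{tab:compare} summarises the differences.

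\begin{table}[tb]
\centering\small
\caption{Previous and present results on $D_n(\rho)$ and $\Gamma_n(\rho)$.}\label{tab:compare}
\medskip
\begin{tabular}{@{}p{3.3cm}p{5.4cm}p{5.4cm}@{}}
\toprule
Kernel class & Previous result & This paper\\
\midrule
Bounded & Upper bound from majorants \cite{jat} & Two-sided bound with absolute constants, for all $n,\rho$\\ \addlinespace
Stationary & Mercer upper bound, assuming bounded eigenfunctions \cite{vakili} & Two-sided Mercer bound without that assumption\\ \addlinespace
Mat\'ern and squared exponential & Order for $1\le\rho\le n$ \cite{jat} & Order for all $n,\rho$ and all lengthscales; exact leading constants\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Widths and maximal volume}
Takhanov \cite{takhanov} relates kernel widths to the worst-case decay of Mercer eigenvalues over probability measures. The numbers $\sqrt{w_m}$ equal the Gelfand widths of the native unit ball in the uniform norm \cite{npu}. Neumayer and Ullrich \cite{nu} compare them with sampling widths, using maximal-volume points and a cofactor estimate like that of Lemma~\ref{lem:volume}(1). Lemma~\ref{lem:volume}(2) uses the greedy selection familiar from reduced bases \cite{binev}. Huang et al.\ \cite{huang} compare information gain with eluder dimension, and Ma and Scarlett \cite{ma} compare it with the effective dimension of a regularised $D$-optimal measure. Both comparisons allow logarithmic factors.

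\paragraph{Mercer bounds and design measures}
Seeger, Kakade and Foster \cite{seeger} bound the expected information gain of a random design by $\sum_j\log(1+a\lambda_j)$. Theorem~\ref{thm:mercer} shows that, for stationary kernels, this sum also controls the worst case. Symmetrisation and first-order optimality conditions are classical tools of optimal design \cite{kw}. The exchange step in Lemma~\ref{lem:round} adapts the usual analysis of local search for $D$-optimal designs \cite{madan}. A greedy passage from measures to $n$-point information gain appears in \cite{zqsj}.

\paragraph{Spectral asymptotics}
For a fixed measure, Widom obtained eigenvalue asymptotics under algebraic spectral decay \cite{widom1} and, on an interval, under subexponential, exponential and super-exponential decay \cite{widom2}. Table~\ref{tab:exact} gives their counterparts for the supremum over designs, in every dimension. The eigenvalue-tail bound in Theorem~\ref{thm:radial} and the lower bound in Appendix~\ref{app:szego} use Berezin's argument \cite{berezin}. The case $\gamma=1$ rests on the solution of Kolmogorov's problem on widths of holomorphic functions by Zakharyuta and Nivoche, in the form proved by Bandtlow and Nivoche \cite{bn}.

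\appendix

\section{Proofs for design measures}\label{app:measures}

In this appendix, $k$ is continuous on a compact metric space $\cX$. Let $D_\star(a)$ and $\Gamma_\star(a)$ be the suprema of $F(a\mu)$ over probability measures on $\cX$, for $f=f_D$ and $f=f_\Gamma$ respectively. They are attained, because $\mu\mapsto T_\mu$ is continuous from the weak topology to trace norm. We first compare them with $D_n$ and $\Gamma_n$, and then prove Theorem~\ref{thm:best}.

\subsection{Rounding a measure to a design}

\begin{lemma}\label{lem:round}
If $N:=\Phi(a)\le n/2$, then
\[
 0\le\Gamma_\star(a)-\Gamma_n(\rho)\le2N^2/n
 \quad\text{and}\quad
 0\le D_\star(a)-D_n(\rho)\le9N\sqrt{N/n}.
\]
\end{lemma}

\begin{proof}
Empirical measures give the left inequalities. Put $v_x:=k_x/\sqrt\rho$, and let $(x_1,\dots,x_n)$ maximise the information gain. Write
\[
 S:=\sum_iv_{x_i}\otimes v_{x_i},\qquad B:=(I+S)^{-1},\qquad \ell_i:=\ip{v_{x_i}}{Bv_{x_i}}.
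\]
By \eqref{eq:upper}, $t:=\sum_i\ell_i=\tr BS\le N$. Choose $i$ with $\ell_i\le t/n$, and set $B_i:=(I+S-v_{x_i}\otimes v_{x_i})^{-1}\succeq B$. If $x_i$ is replaced by $x$, the determinant is proportional to $1+\ip{v_x}{B_iv_x}$. Optimality and the Sherman--Morrison formula therefore give
\begin{equation}\label{eq:leverage}
 \ip{v_x}{Bv_x}\le\ip{v_{x_i}}{B_iv_{x_i}}=\frac{\ell_i}{1-\ell_i}\le\frac t{n-t}\le\frac{2N}n,\qquad x\in\cX.
\end{equation}
For any probability measure $\mu$, concavity of the log-determinant yields
\[
 \tr f_\Gamma(aT_\mu)-\Gamma_n(\rho)\le\tr B(aT_\mu-S)\le\frac{nt}{n-t}-t\le\frac{2N^2}n.
\]

For the effective dimension, let $\mu$ attain $D_\star(a)$. Put $\epsilon:=\sqrt{N/n}$ and
\[
 \nu:=(1-\epsilon)\mu+\frac\epsilon n\sum_i\delta_{x_i},\qquad T:=aT_\nu,\qquad C:=(I+T)^{-1}\preceq\epsilon^{-1}B.
\]
By concavity and \eqref{eq:upper}, $\tr f_D(T)\ge D_\star(a)-\epsilon N$. Draw $y_1,\dots,y_n$ independently from $\nu$, and set $\widehat T:=\sum_iv_{y_i}\otimes v_{y_i}$ and $Y:=C^{1/2}(\widehat T-T)C^{1/2}$. Then $\mathbb EY=0$. By \eqref{eq:leverage} and \eqref{eq:upper}, the Hilbert--Schmidt norm satisfies
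\[
 \mathbb E\norm Y_\HS^2\le n\int\ip{v_x}{Cv_x}^2\,\nu(\mathrm dx)\le\frac{2N}{\epsilon n}\tr CT\le\frac{2N^2}{\epsilon n}.
\]
Split $Y=Y_1-Y_2$, where $-Y_2$ is the spectral part of $Y$ below $-1/2$. Then $Y_2\succeq0$ and $\rank Y_2\le4\norm{Y_2}_\HS^2$. The operator $T':=\widehat T+C^{-1/2}Y_2C^{-1/2}$ satisfies $I+T'=C^{-1/2}(I+Y_1)C^{-1/2}$. Since $y/(1+y)\ge y-2y^2$ for $y\ge-1/2$, and $C\preceq I$,
\[
 \tr f_D(T')-\tr f_D(T)=\tr\bigl(CY_1(I+Y_1)^{-1}\bigr)\ge\tr CY-2\norm{Y_1}_\HS^2.
\]
Subadditivity gives $\tr f_D(T')\le\tr f_D(\widehat T)+\rank Y_2$. Consequently,
\[
 \tr f_D(\widehat T)\ge\tr f_D(T)+\tr CY-4\norm Y_\HS^2.
\]
Taking expectations gives $D_n(\rho)\ge D_\star(a)-\epsilon N-8N^2/(\epsilon n)$, as claimed.
\end{proof}

\subsection{The best constant}

\begin{proof}[Proof of Theorem~\ref{thm:best}]
Write $N:=\Phi(a)$ and
\[
 g(\beta):=\beta^2+\int_{\beta^2}^1\bigl(1-\beta/\sqrt u\bigr)^2\dif u=(1-2\beta)^2-2\beta^2\log\beta.
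\]
The lower bound is trivial if $N>n/2$. By Lemma~\ref{lem:round}, it is therefore enough to prove $D_\star(a)\ge c_\star N$.

Let $\mu$ attain $D_\star(a)$, and let $P:=f_D(aT_\mu)$ have eigenvalues $p_1\ge p_2\ge\cdots$, padded with zeros if necessary. The derivative of $\tr f_D(aT_\mu)$ in the direction $\delta_x-\mu$ is nonpositive. This means that
\[
 a\norm{(I-P)k_x}^2\le B:=\sum_jp_j(1-p_j),\qquad x\in\cX,
\]
where $0<B\le D_\star(a)\le N$. Taking $V$ to be the span of the first $m$ eigenvectors gives $N-m\le aw_m\le B/(1-p_{m+1})^2$. Hence $p_{m+1}\ge1-\sqrt{B/(N-m)}$ for $m<N$, and
\[
 D_\star(a)=B+\sum_jp_j^2\ge B+\int_B^N\bigl(1-\sqrt{B/u}\bigr)^2\dif u=Ng\bigl(\sqrt{B/N}\bigr)\ge c_\star N.
\]

For optimality, let $N$ be a positive integer. Take the linear kernel on the ellipsoid $\{x\in\R^N:\sum_jx_j^2/j\le1\}$, with $\rho=n$. The widths of an ellipsoid are its semi-axes, so $w_m=N-m$ for $m\le N$ and $\Phi(1)=N$. For any probability measure $\mu$, the diagonal entries $t_j$ of $T_\mu$ satisfy $\sum_jt_j/j\le1$. Let $\beta$ minimise $g$, and put $u_j:=\max\{0,1-\beta\sqrt{N/j}\}$. Using \eqref{eq:peierls} and $f_D(t)=\min_u\{u^2+(1-u)^2t\}$,
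\[
 \tr f_D(T_\mu)\le\sum_{j=1}^N\bigl(u_j^2+(1-u_j)^2t_j\bigr)\le\sum_{j=1}^Nu_j^2+\beta^2N\le c_\star N+1.
\]
Letting $n\to\infty$ and then $N\to\infty$ rules out any larger constant.
\end{proof}

\section{Proofs of exact constants}

\subsection{Subexponential spectral decay}\label{app:szego}

Assume the hypotheses of Theorem~\ref{thm:szego}. Put $I(b):=\int f(bs(\xi))\dif\xi$, and write $\Leb_Q$ for Lebesgue measure on a set $Q$. We first treat the uniform measure on a cube.

\begin{lemma}\label{lem:cube}
For $Q=[0,h]^d$, we have $\limsup_{b\to\infty}F(b\,\Leb_Q)/I(b)\le h^d$.
\end{lemma}

\begin{proof}
Since $\log\sigma(t)=o(t)$, the volume of $\{s\ge b^{-1/2}\}$ divided by $(\log b)^d$ tends to infinity. Also $f(\sqrt b)\ge f(b)/2$ for $b\ge1$. Therefore
\begin{equation}\label{eq:negligible}
 (\log b)^df(b)=o(I(b)).
\end{equation}
Fix $\epsilon\in(0,1/2)$ and let $b$ be large. Put $p:=\lceil\log b\rceil$, and let $Q'$ be the cube of side $P:=(1+2\epsilon)h$ concentric with $Q$. Take the indicator of the concentric cube of side $(1+\epsilon)h$, and convolve it $p$ times with the uniform density on the cube of side $\epsilon h/p$ centred at zero. The resulting function $\chi$ satisfies
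\[
 \one_Q\le\chi\le\one_{Q'},\qquad
 |\hat\chi(\xi)|\le P^d\Bigl(1\wedge\frac\Delta{e\norm\xi}\Bigr)^p,\qquad
 \Delta:=\frac{e\sqrt d\,p}{\pi\epsilon h}.
\]
Apply \eqref{eq:peierls} to the operator on $L^2(Q')$ with kernel $b\chi(x)k(x-y)\chi(y)$, in the Fourier basis. This gives
\[
 F(b\,\Leb_Q)\le F(b\chi^2\dif x)\le\sum_{\zeta\in P^{-1}\Z^d}f(bA_\zeta),\qquad
 A_\zeta:=P^{-d}\int|\hat\chi(\xi-\zeta)|^2s(\xi)\dif\xi.
\]
Since $A_\zeta\le P^dk(0)$, the terms with $\norm\zeta\le\Delta/\epsilon$ sum to $O((\log b)^df(b))$.

Let $r_\zeta$ be the contribution of $\{\norm{\xi-\zeta}>\Delta\}$ to $A_\zeta$. Once $2p\ge d+1$,
\[
 b\sum_\zeta r_\zeta\le bP^dk(0)e^{-2p}\sup_\xi\sum_{\zeta:\,\norm{\xi-\zeta}>\Delta}\Bigl(\frac\Delta{\norm{\xi-\zeta}}\Bigr)^{d+1}=O(\Delta^d/b)=o(1).
\]
Put $\theta:=(1-\epsilon)/(1+\epsilon)$. Suppose that $\norm\zeta>\Delta/\epsilon$, $\norm{\xi-\zeta}\le\Delta$ and $\eta\in\zeta+[0,1/P]^d$. For large $b$, we have $\norm\xi\ge\norm{\theta\eta}$, and both norms tend to infinity with $b$, uniformly. Hence $s(\xi)\le(1+\epsilon)s(\theta\eta)$. Since $\int|\hat\chi|^2\le P^d$, it follows that $A_\zeta\le(1+\epsilon)s(\theta\eta)+r_\zeta$, and so
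\[
 f(bA_\zeta)\le(1+\epsilon)f(bs(\theta\eta))+br_\zeta.
\]
Averaging over $\eta$ and summing over $\zeta$, we obtain
\[
 F(b\,\Leb_Q)\le(1+\epsilon)P^d\theta^{-d}I(b)+O\bigl((\log b)^df(b)\bigr).
\]
Use \eqref{eq:negligible} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
Put $b:=a/|\cX|$. Let $(\phi_j)$ be an orthonormal eigenbasis of the integral operator of $k$ on $L^2(\Leb_\cX)$, extended by zero. Its eigenvalues are $\int s|\hat\phi_j|^2$. By Plancherel's and Parseval's identities, $\int|\hat\phi_j|^2=1$ and $\sum_j|\hat\phi_j(\xi)|^2=|\cX|$. Jensen's inequality gives
\[
 F(b\,\Leb_\cX)\ge\sum_j\int f(bs)|\hat\phi_j|^2=|\cX|I(b).
\]
Thus $D_\star\ge W_D$ and $\Gamma_\star\ge W_\Gamma$.

For the converse, fix an integer $K\ge1$ and $h>0$, and put $\kappa:=(1+1/K)^d$. Let $Q_1,\dots,Q_J$ be the half-open cells of the grid $h\Z^d$ that meet $\cX+[0,Kh]^d$. Then $Jh^d\ge|\cX|$, and compactness gives $Jh^d\to|\cX|$ as $h\to0$.

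Let $\mu$ be a probability measure on $\cX$, and let $\nu$ be uniform on $[0,Kh]^d$. On $Q_i$, the density of $\mu*\nu$ is at most $p_i:=(Kh)^{-d}\mu(Q_i-[0,Kh]^d)$. Each translate of $[0,Kh]^d$ meets $(K+1)^d$ cells, so $h^d\sum_ip_i\le\kappa$. With $Q=[0,h]^d$, inequality \eqref{eq:average}, subadditivity and concavity give
\[
 F(a\mu)\le\sum_{i=1}^JF(ap_i\,\Leb_Q)\le JF\Bigl(\frac{a\kappa}{Jh^d}\Leb_Q\Bigr)\le J\kappa F(b\,\Leb_Q).
\]
The right side does not depend on $\mu$. Apply Lemma~\ref{lem:cube}, let $h\to0$, and then let $K\to\infty$. This proves $D_\star\sim W_D$ and $\Gamma_\star\sim W_\Gamma$.

Theorem~\ref{thm:main}, applied at the same $a$ with a sufficiently large sample size, gives $\Phi(a)\le5D_\star(a)$. If $W_D(a)/n\to0$, both errors in Lemma~\ref{lem:round} are therefore $o(W_D(a))$. Since $W_D\le W_\Gamma$, the two equivalences follow. Finally, $W_D(a)=o(a)$ by dominated convergence, so $W_D(a)/n\to0$ if $\rho$ is bounded below.
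\end{proof}

\subsection{The exponential classes}\label{app:exp}

For $\mathcal A\subset C(\cX;\bC)$, let $d_m(\mathcal A)$ be its Kolmogorov width in the uniform norm, with respect to complex subspaces of dimension at most $m$. We use the following published result.

\begin{theorem}[{\cite[Theorem~1.1]{bn}}]\label{thm:bn}
Let $\Omega\subset\bC^d$ be a strictly hyperconvex domain, and let $\cX\subset\Omega$ be compact and not pluripolar. Let $\mathcal A$ consist of the restrictions to $\cX$ of the holomorphic functions on $\Omega$ of modulus at most one. Then
\[
 \lim_{m\to\infty}\frac{-\log d_m(\mathcal A)}{m^{1/d}}=2\pi\Bigl(\frac{d!}{C(\cX,\Omega)}\Bigr)^{1/d}.
\]
\end{theorem}

Strict hyperconvexity means that $\Omega=\{\varrho<0\}$ for a continuous plurisubharmonic exhaustion $\varrho\colon\Omega'\to(-\infty,1)$ of a bounded domain $\Omega'$. For the convex domain $\Omega_j$ in \eqref{eq:cap}, take $\Omega'=2\Omega_j$ and let $\varrho+1$ be the Minkowski functional of $\Omega_j$. A subset of $\R^d$ with nonempty interior is not pluripolar in $\bC^d$, so the theorem applies for all large $j$, and $0<C(\cX,\Omega_j)<\infty$.

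\begin{lemma}\label{lem:critical}
Let $\cX\subset\R^d$ be compact with nonempty interior, and assume \eqref{eq:class} with $\gamma=1$. Then $0<\capa_\tau(\cX)<\infty$ and
\[
 -\log w_m\sim4\pi\bigl(d!\,m/\capa_\tau(\cX)\bigr)^{1/d}.
\]
\end{lemma}

\begin{proof}
Put $h:=\tau/(4\pi)$ and $\beta:=2\pi(d!/\capa_\tau(\cX))^{1/d}\in(0,\infty]$. Let $\mathcal A_j$ be the class in Theorem~\ref{thm:bn} for $\Omega_j$. The corresponding limits increase to $\beta$. Let $\mathcal B$ be the unit ball of the complexified native space on $\R^d$, restricted to $\cX$.

\emph{Comparison of widths.} We have
\begin{equation}\label{eq:widths}
 \sqrt{w_m}/(m+1)\le d_m(\mathcal B)\le\sqrt{w_m}.
\end{equation}
The upper bound follows from $|g(x)-\Pi g(x)|\le\norm g_{\cH_k}\dist(k_x,V)$, where $\Pi$ projects onto the complexification of $V$. For the lower bound, assume $w_m>0$ and take $m+1$ points from Lemma~\ref{lem:volume}(1). Then $\norm{H^{-1}}\le\tr H^{-1}\le(m+1)/(\eta w_m)$. Thus $\mathcal B$ interpolates, at these points, every $v\in\bC^{m+1}$ with $\norm v^2=\eta w_m/(m+1)$. Given a subspace of dimension at most $m$, choose such a $v$ orthogonal to its restriction to the points. The uniform distance of the interpolant from the subspace is at least $\norm v/\sqrt{m+1}$. Let $\eta\to1$.

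\emph{Upper bound on the widths.} Each $g\in\mathcal B$ extends holomorphically to $\Omega_j$. By Cauchy--Schwarz and \eqref{eq:class}, it satisfies $|g(z)|^2\le\int e^{4\pi\norm\xi\norm{\operatorname{Im}z}}s(\xi)\dif\xi\le C_j^2$ there. Hence $\mathcal B\subset C_j\mathcal A_j$ for all large $j$, and
\[
 \liminf_{m\to\infty}\frac{-\log d_m(\mathcal B)}{m^{1/d}}\ge\beta.
\]
After a translation and dilation, Lemma~\ref{lem:poly}(2) with $R=N$ gives $w_m\ge e^{-Cm^{1/d}}$ for $m\ge1$. By \eqref{eq:widths}, $\beta<\infty$, so the capacity is positive.

\emph{Lower bound on the widths.} Let $r:=\max_\cX\norm x$, and fix $\epsilon>0$ with $\epsilon\le\tau/4$, $\epsilon h^2\le1$ and $\epsilon r^2\le1/3$. Put $h':=(\tau-\epsilon)/(4\pi)$. Choose $J\ge r+1$ with $\epsilon J^2\ge2d+10$, and then $j$ such that $\Omega_j$ contains $\{\norm{\operatorname{Re}z}\le J,\ \norm{\operatorname{Im}z}\le h'\}$.

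Let $u$ be holomorphic on $\Omega_j$ with $|u|\le1$, and let $t\ge1$. Constants below do not depend on $u$ or $t$. Define
\[
 \psi(z):=\exp\Bigl(-\epsilon t\sum_iz_i^2\Bigr),\qquad g(x):=\psi(x)u(x)\one\{\norm x<J\}\quad(x\in\R^d).
\]
To estimate $\hat g(\xi)$, integrate along the chords of the ball parallel to $\xi$, and shift each chord by $-ih'\xi/\norm\xi$. We have $|\psi(x+iy)|=e^{-\epsilon t(\norm x^2-\norm y^2)}$, and the two connecting segments lie over $\norm x=J$. Cauchy's theorem therefore gives
\begin{equation}\label{eq:fourier}
 |\hat g(\xi)|\le Ce^{\epsilon h^2t}\bigl(e^{-(\tau-\epsilon)\norm\xi/2}+e^{-\epsilon J^2t}\bigr).
\end{equation}
Set $R:=8t/\tau$ and $\eta:=e^{-2t}$. Define $g_1$ and $g_2$ by
\[
 \hat g_1(\xi):=\hat g(\xi)e^{-\pi\eta^2\norm\xi^2},\qquad \hat g_2(\xi):=\hat g_1(\xi)\one\{\norm\xi\le R\}.
\]
Cauchy's estimates and $|g|\le1$ give $|g(x+y)-g(x)|\le Ct\norm y$ for $x\in\cX$ and $y\in\R^d$. Since $g_1$ is a Gaussian average of $g$ at scale $\eta$, we obtain $|g_1-g|\le Cte^{-2t}$ on $\cX$. By \eqref{eq:fourier},
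\[
 |g_2-g_1|\le Ce^t\Bigl(\int_{\norm\xi>R}e^{-3\tau\norm\xi/8}\dif\xi+e^{-(2d+10)t}\eta^{-d}\Bigr)\le Ct^de^{-2t}.
\]
Since $(\tau+\epsilon)R\le10t\le2\epsilon J^2t$, the bounds \eqref{eq:fourier} and \eqref{eq:class} also give
\[
 \norm{g_2}_{\cH_k}^2\le CR^de^{2\epsilon h^2t}\bigl(e^{2\epsilon R}+1\bigr).
\]
Put $c_1:=h^2+8/\tau+1$. For large $t$, we have shown that every element of $\psi\mathcal A_j$ is within $e^{-t}$ of $e^{c_1\epsilon t}\mathcal B$, uniformly on $\cX$. Since $\psi\ge e^{-\epsilon r^2t}$ on $\cX$,
\[
 e^{-\epsilon r^2t}d_m(\mathcal A_j)\le d_m(\psi\mathcal A_j)\le e^{c_1\epsilon t}d_m(\mathcal B)+e^{-t}.
\]
Take $t:=3\beta m^{1/d}$. By Theorem~\ref{thm:bn}, the left side is at least $e^{-(2/3+o(1))t}$, so the term $e^{-t}$ is negligible. Hence
\[
 \limsup_{m\to\infty}\frac{-\log d_m(\mathcal B)}{m^{1/d}}\le\beta\bigl(1+3\epsilon(r^2+c_1)\bigr).
\]
Letting $\epsilon\to0$ and using \eqref{eq:widths} gives $-\log w_m\sim2\beta m^{1/d}$.
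\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The claim about the capacity is part of Lemma~\ref{lem:critical}. We show that $\Phi\sim\varphi$.

Let $\gamma<1$, and suppose first that $s(\xi)=e^{-\tau\norm\xi^\gamma}$. The integrand of $W_D$ tends to one uniformly on $\{\tau\norm\xi^\gamma\le(1-\epsilon)L\}$, and its integral over $\{\tau\norm\xi^\gamma\ge(1+\epsilon)L\}$ tends to zero. Thus $W_D\sim\varphi$, and Appendix~\ref{app:szego} gives $D_\star\sim\varphi$. By \eqref{eq:upper}, and by \eqref{eq:fine} with a large sample size,
\[
 D_\star(a)\le\Phi(a)\le\frac{D_\star(a/\delta^2)}{1-3\delta},\qquad0<\delta<\tfrac13.
\]
Hence $\Phi\sim\varphi$. The general case of \eqref{eq:class} follows by comparison with the parameters $\tau\pm\epsilon$. Indeed, $\Phi$ is monotone in the kernel by Remark~\ref{rem:majorant}, and multiplying $k$ by $C$ replaces $\Phi(a)$ by $\Phi(Ca)$.

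Let $\gamma>1$. A translation and dilation change only $\tau$ and the constants in \eqref{eq:class}, so we may assume that $\cX\supset[0,1/2]^d$. We have $\int\norm\xi^{2N}s\le C^NN^{2N/\gamma}$, and $s\ge e^{-CN}$ on $[-R,R]^d$ for $R=N^{1/\gamma}$. The two parts of Lemma~\ref{lem:poly} give
\[
 -\log w_m=2(1-1/\gamma)N\log N+O(N)\qquad\text{for }q_{N-1}\le m<q_N,
\]
where $N\sim(d!\,m)^{1/d}$.

This estimate for $\gamma>1$, and Lemma~\ref{lem:critical} for $\gamma=1$, show that
\[
 -\log w_{\lceil c\varphi(a)\rceil}\sim c^{1/d}\log a\qquad\text{for every }c>0.
\]
If $c>1$, it follows that $\Phi(a)\le\lceil c\varphi(a)\rceil+1$ for large $a$. If $c<1$, every $m\le c\varphi(a)$ satisfies $aw_m\ge a^{1-c^{1/d}-o(1)}\ge\varphi(a)$, so $\Phi(a)\ge c\varphi(a)$ for large $a$. Hence $\Phi\sim\varphi$ in these cases too.

Corollary~\ref{cor:slow} now gives $D_n(\rho)\sim n\wedge\varphi(a)$ and $\Gamma_n(\rho)\sim\Psi_n(a)$, uniformly in $n$. A fixed bounded range of $b$ contributes $O(1)$ both to $\Psi_n(a)$ and to the integral in the theorem, uniformly in $n$, whereas $\Psi_n(a)\ge\Psi_1(a)\to\infty$. We may therefore replace $\Phi$ by $\varphi$ under the integral.
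\end{proof}

\end{document}
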